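\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fe}{\mathfrak e}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\bg}{\mathbf g}
\newcommand{\bK}{\mathbf K}
\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Nilpotent orbits and the uniqueness of extremal black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
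The nilpotent orbits of a real symmetric pair are used to construct extremal black holes in supergravities with symmetric scalar manifolds. These constructions assume spherical symmetry, supersymmetry, or a flat 3-dimensional base. We prove that no such assumption is needed for a single black hole. Every stationary, asymptotically flat, ergo-free black hole with a connected degenerate horizon has a flat base, is axisymmetric, and is given by an explicit formula in its Noether charge and angular momentum. We also determine exactly which charges and angular momenta occur. The proof is the same for all models, including Kaluza-Klein theory, the STU model and maximal supergravity, and for BPS and non-BPS charges.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The stationary solutions of many 4-dimensional theories of gravity are described by a sigma-model built from a real symmetric pair $(\g,\g_0)$, see Breitenlohner, Maison \& Gibbons \cite{BMG}. An asymptotically flat solution has a Noether charge $Q$ in the odd part $\g_1$ of $\g$, and a group $G_0$ with Lie algebra $\g_0$ acts on solutions and charges. Extremal black holes without ergoregion have nilpotent charge. This has motivated several classifications of real nilpotent orbits; for the STU model, Dietrich, de Graaf, Ruggeri \& Trigiante \cite{DGRT} found 145 nonzero orbits.

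To turn a list of orbits into a classification of black holes, one must know which orbits contain the charge of a regular black hole, and to what extent the charge determines the black hole. The first question has been studied for solutions given by an ansatz. The second is a uniqueness problem to which the usual tools do not apply. The metric of the target is indefinite. The horizon is non-rotating, so Hawking's rigidity theorem gives no axial symmetry. For non-BPS charges no Bogomolny bound is saturated. Nor can one prove staticity, since the under-rotating black holes of \cite{Ras,Lar} have a non-rotating horizon and nonzero angular momentum.

In this paper we answer both questions for connected horizons, in all these models at once.

\subsection{Results and structure of the paper}
Section \ref{secback} discusses earlier work. Section \ref{secframe} contains the set-up and the statement of the classification, Theorem \ref{main}, which has two parts.

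Our first main result is uniqueness. Assuming no symmetry beyond stationarity, we show that the base of an ergo-free extremal black hole is Euclidean $\R^3\setminus\{0\}$, and that the sigma-model field is
\[
\exp\Bigl(-\frac{Q}{|x|}-\frac{\bJ\cdot x}{|x|^3}\,Y\Bigr)\cdot\sigma .
\]
Here $\sigma$ is the origin of the target, $\bJ$ is the angular momentum, and $Y$ spans the image of $(\ad Q)^4$. Our second main result is the exact list of pairs $(Q,\bJ)$ that occur. The relevant orbits are those which contain the charge of an extremal Reissner-Nordstr\"om solution.

The idea of the proof is as follows. The group $G_0$ does not change the base metric, and the closure of a nilpotent orbit contains $0$. So one can try to make the mass tend to zero while the base stays fixed, and conclude that the base is flat. The obstacle is that $G_0$ can turn regular solutions into singular ones. In Section \ref{sechor} we extract the nilpotent charge from the horizon. In Section \ref{secmove} we use the Lorentzian splitting theorem to show that regularity survives along suitable paths in $G_0$, and we bound the fields in terms of the mass. Uniqueness is proved in Section \ref{secuniq} and existence in Section \ref{secexist}. In Section \ref{secres} we derive the rule ``$\beta=\gamma$'' for all models, and show that exactly five of the 145 STU orbits contain such a black hole.

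\section{Background and physical motivation}\label{secback}

\subsection{Extremal black holes and nilpotent orbits}
Spherically symmetric solutions correspond to geodesics of the target, and the extremal ones were related to nilpotent orbits in \cite{GLP,BNS,BMP}. As noted in \cite{BMP}, the analysis of \cite{BNS} assumes that extremal solutions are limits of non-extremal ones. Computations in particular models showed that the orbits of regular solutions have equal $\beta$- and $\gamma$-labels, and that this condition is not sufficient \cite{KHPV,CGRT,DGRT,RT}. Under-rotating solutions were constructed in \cite{Ras,Lar,BDGRW,BR}; they form the ergo-free branch of \cite{AGJST}. Thus the solutions in Theorem \ref{main} are of a known kind. What we prove is that there are no others, and exactly which of them are regular.

\subsection{Uniqueness theorems}
The classical uniqueness theorems for degenerate horizons assume staticity or axial symmetry, see \cite{CT,CN,FL} and, for several horizons, \cite{HKWX}. Huang, Li \& Zhu \cite{HLZ} recently excluded non-rotating degenerate horizons in vacuum. Radu \cite{Radu} and Huang, Li, Li \& Zhu \cite{HLLZ1,HLLZ2} proved uniqueness results for smooth non-degenerate vacuum black holes, and \cite{HLLZ2} reports extensions to Einstein-Maxwell theory, including a classification claimed by Lin. We know of no earlier result that classifies non-BPS extremal black holes with scalar fields without assuming a spatial symmetry.

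The papers \cite{Radu,HLLZ1,HLLZ2} are the closest to ours in method. They deform a black hole by a family of Harrison transformations, and control its causal structure by a continuity argument with maximal or prescribed mean curvature slices. They add charge, whereas we remove it and let the mass tend to zero. In place of slices we use timelike lines and the splitting theorem, as Chru\'sciel \& Galloway \cite{CG} did to prove positivity of mass. The critical value and the potential in Section \ref{secclock} are modelled on those of Ma\~n\'e in Lagrangian dynamics.

\section{The mathematical framework}\label{secframe}

\subsection{The symmetric pair $(\g,\g_0)$}
Let $\g$ be a real semisimple Lie algebra with Cartan involution $\theta$ and Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$. Let $(H,E,F)$ be an $\mathfrak{sl}_2$-triple with $\theta E=-F$, such that the eigenspaces $\g(k)$ of $\ad H$ satisfy
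\[
\g=\g(-2)\oplus\g(-1)\oplus\g(0)\oplus\g(1)\oplus\g(2),\qquad \g(2)=\R E .
\]
This triple spans the Ehlers subalgebra $\fe$. Let $B$ be an invariant form which is a positive multiple of the Killing form on each simple ideal, with $B(E,F)=1$. Norms on $\g$ refer to the inner product $\langle X,X'\rangle=-B(X,\theta X')$. On $\g(1)$ define $\Omega$ by $[z,z']=\Omega(z,z')E$. Since $|[F,z']|=|z'|$, we have $|\Omega(z,z')|\le|z||z'|$.

The involution $\sigma=\theta\circ(-1)^{\ad H}$ defines the grading $\g=\g_0\oplus\g_1$. Let $\fs$ be the orthogonal complement of $H$ in $\g(0)\cap\mathfrak p$; it commutes with $\fe$. Every $Q\in\g_1$ can be written as
\begin{equation}\label{eqQ}
Q=MH+N(E+F)+D+\Gamma+\theta\Gamma,\qquad D\in\fs,\quad\Gamma\in\g(1),
\end{equation}
and $B(Q,Q)=2M^2+2N^2+|D|^2-2|\Gamma|^2$. We call $M$ the mass, $N=B(Q,E)$ the NUT charge, $D$ the scalar charge and $\Gamma$ the electromagnetic charge of $Q$.

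Let $G$ be the identity component of $\mathrm{Aut}(\g)$, and $G_0$ the connected subgroup with Lie algebra $\g_0$. We write $\exp X$ or $e^X$ for $\exp(\ad X)$, and $r^H$ for $\exp((\log r)H)$. The target $\mathcal M$ is the conjugacy class of $\sigma$, with action $g\cdot p=gpg^{-1}$. Its physical part $\cU$ is the open set of points $L\cdot\sigma$, where
\[
L=\exp(Z+aE)\,e^{UH}e^{S},\qquad Z\in\g(1),\quad a,U\in\R,\quad S\in\fs .
\]
The quantities $(Z,a,U,S)$ are global coordinates on $\cU$. For $p\in\mathcal M$ put $q_p(X)=-B(X,pX)$. Then $q_{g\cdot p}(X)=q_p(g^{-1}X)$, and $q_p(E)=e^{-4U}$ on $\cU$.

\begin{lemma}\label{lemU}
The set $\cU$ is a connected component of $\{p\in\mathcal M\mid q_p(E)>0\}$.
\end{lemma}

\begin{proof}
The connected subgroup with Lie algebra $\g(0)+\g(1)+\g(2)$ preserves this set, and $\cU$ is its orbit through $\sigma$. It suffices to show that its orbit through $p$ is open whenever $q_p(E)>0$. Otherwise, taking orthogonal complements, there is a nonzero $X\in\g(1)+\g(2)$ with $pX=-X$. As $X$ commutes with $E$, it commutes with $pE$. But the component of $pE$ in $\g(-2)$ is $-q_p(E)F$, and $\ad F$ is injective on $\g(1)+\g(2)$. Hence the lowest component of $[pE,X]$ is nonzero, a contradiction.
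\end{proof}

\subsection{Stationary solutions}
We consider a 4-dimensional theory of gravity, scalars and abelian vector fields, with positive kinetic terms and no potential. We require its stationary sector to be described by the above data, in the sense recalled next. By \cite{BMG}, this holds for the ungauged extended supergravities with symmetric sigma-model and for toroidal Kaluza-Klein theories. For instance, $\mathfrak{su}(2,1)$, $\mathfrak{sl}_3(\R)$, $\mathfrak{so}(4,4)$ and $\mathfrak e_{8(8)}$ give Einstein-Maxwell theory, 5-dimensional vacuum gravity on a circle, the STU model and $\mathcal N=8$ supergravity.

Let $\Sigma$ be a simply connected 3-manifold. A solution on $\R\times\Sigma$, invariant under the timelike field $\bK=\partial_t$, has metric
\begin{equation}\label{eqmetric}
\bg=-w^{-1}(dt+\omega)^2+w\gamma,\qquad w=e^{-2U}.
\end{equation}
It is equivalent to a Riemannian metric $\gamma$ on $\Sigma$, called the \emph{base}, a map $\phi\colon\Sigma\to\cU$, and a 1-form $\omega$, such that
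\begin{equation}\label{eqfield}
\Ric(\gamma)=B(\cJ,\cJ),\qquad d{*\cJ}=0,\qquad d\omega=2\,{*B(\cJ,E)} .
\end{equation}
Here the $\g$-valued 1-form $\cJ$ is defined by $\ad\cJ=\frac12(d\phi)\phi$. The coordinate $S$ describes the scalars. In suitable units $dZ=\iota_{\bK}\mathbb F$, where $\mathbb F$ consists of the field strengths and their duals. Every solution satisfies $\Ric(\bg)(v,v)\geq0$ for timelike $v$. The first two equations in \eqref{eqfield} are preserved by $\phi\mapsto g\cdot\phi$, which fixes $\gamma$ and replaces $\cJ$ by $g\cJ$. We call a solution $\omega$ of the third a \emph{gauge}; changing $t$ adds an exact form to it. Norms of forms, integrals and $*$ refer to $\gamma$.

The components of $L^{-1}dL$ in $\g(1)$ and $\g(2)$ are $\zeta$ and $\tau E$, where
\[
\zeta=e^{-U}e^{-S}dZ,\qquad \tau=w\bigl(da-\tfrac12\Omega(Z,dZ)\bigr).
\]
Let $\varpi$ be its component in $\fs$. Then $\cJ=LP$, where
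\[
P=dU\,H+\varpi+\tfrac12(\zeta+\theta\zeta)+\tfrac12\tau(E+F).
\]
The equation $d{*\cJ}=0$ reads $d{*P}+[L^{-1}dL\wedge{*P}]=0$. Pairing it with $H$, and writing out the other two equations, we get
\begin{gather}
\Delta U=\tfrac14|\zeta|^2-\tfrac12|\tau|^2,\qquad d\omega=w\,{*\tau},\label{eqU}\\
\Ric(\gamma)=2\,dU^2+\langle\varpi,\varpi\rangle+\tfrac12\tau^2-\tfrac12\langle\zeta,\zeta\rangle .\label{eqRic}
\end{gather}

\subsection{Extremal black holes}

\begin{definition}\label{defbh}
A solution on $\R\times\Sigma$ is an \emph{ergo-free extremal black hole} if $\Sigma$ is the union of a compact set and two ends, and the following hold.
\begin{itemize}
\item[(i)] The outer end is the complement of a ball in $\R^3$. There $\gamma_{ij}-\delta_{ij}$ and $\phi-\sigma$ are $O(|x|^{-1})$, and their $k$-th derivatives are $O(|x|^{-1-k})$.
\item[(ii)] The inner end is $(0,r_0]\times\mathcal S$ with $\mathcal S$ closed and connected. The metric, scalars and field strengths extend smoothly to a degenerate Killing horizon of $\bK$ at $r=0$. In Gaussian null coordinates, with $\bK=\partial_v$,
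\[
\bg=-r^2A\,dv^2+2\,dv\,(dr+r\eta)+\mu ,
\]
where $\eta$ and $\mu$ are an $r$-dependent 1-form and metric on $\mathcal S$. We require $A>0$ up to $r=0$.
\item[(iii)] The exterior $(\R\times\Sigma,\bg)$ is globally hyperbolic.
\end{itemize}
\end{definition}

``Ergo-free'' means that $\bK$ is timelike in the exterior and, by $A>0$, in the near-horizon geometry. The normalisation $\phi\to\sigma$ is achieved by a 4-dimensional duality and a choice of potentials. Simple connectivity is the usual consequence of topological censorship \cite{CW}. By Poincar\'e-Lefschetz duality it implies that $\mathcal S$ is a sphere, and that a closed 2-form on $\Sigma$ is exact if its integral over a large sphere vanishes.

The \emph{Noether charge} is $Q=\frac1{4\pi}\oint{*\cJ}$, integrated over a large sphere. Since $\cJ-P=O(|x|^{-3})$, it lies in $\g_1$. The existence of $\omega$ gives $N=0$.

As in \cite{DGRT}, a \emph{real Cayley triple} is an $\mathfrak{sl}_2$-triple $(h,e,f)$ with $h\in\g_0$, $e,f\in\g_1$ and $\theta e=-f$.

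\begin{definition}
A \emph{Reissner-Nordstr\"om orbit} is the $G_0$-orbit of $e$, where $(h,e,f)$ is a real Cayley triple with $e+f=2H$.
\end{definition}

For such a triple $h$ is $G$-conjugate to $2H$. Hence, for $Q$ in the orbit, $(\ad Q)^5=0$ and the image of $(\ad Q)^4$ is a $\sigma$-stable line. The orbit has \emph{type} $i$ if this line lies in $\g_i$. For any $Q\in\g_1$ put
\[
I(Q)=\tfrac23\,B\bigl(E,(\ad Q)^4F\bigr).
\]

\begin{theorem}\label{main}
The base of an ergo-free extremal black hole is Euclidean $\R^3\setminus\{0\}$, and
\begin{equation}\label{eqsol}
\phi(x)=\exp\Bigl(-\frac{Q}{|x|}-\frac{\bJ\cdot x}{|x|^3}\,Y\Bigr)\cdot\sigma ,
\end{equation}
where
\begin{itemize}
\item[(a)] $Q$ lies in a Reissner-Nordstr\"om orbit, and has $N=0$ and $M>0$;
\item[(b)] $Y$ spans the image of $(\ad Q)^4$, and $B(Y,E)=1$;
\item[(c)] $\bJ\in\R^3$ is zero if the orbit has type $0$, and $4|\bJ|^2<I(Q)$ if it has type $1$.
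\end{itemize}
Conversely, if $Q$ satisfies {\rm(a)}, then $I(Q)>0$ and there is a unique $Y$ as in {\rm(b)}. For every $\bJ$ as in {\rm(c)}, formula \eqref{eqsol} defines an ergo-free extremal black hole with Noether charge $Q$ and angular momentum $\bJ$. Its horizon is analytic and has area $4\pi\sqrt{I(Q)-4|\bJ|^2}$.
\end{theorem}

\section{Nilpotent charges from horizons}\label{sechor}

\noindent We first replace Definition \ref{defbh} by conditions that are easier to follow under $G_0$.

\begin{definition}
A solution $(\gamma,\phi)$ on a manifold $\Sigma$ as above is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\phi(\Sigma)\subseteq\cU$, and condition (i) holds;
\item[(A2)] on the inner end, $\gamma$ is uniformly equivalent to the flat metric $dr^2+r^2g_{S^2}$, we have $w\asymp r^{-2}$, and $\phi=nr^H\cdot\psi$ for some $n\in G$ and some map $\psi$ into $\mathcal M$ that is smooth up to $r=0$;
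\item[(A3)] there is a gauge with $\sup|\omega|/w<1$.
\end{itemize}
\end{definition}

We use the following estimate several times. On an end, add an exact form to a 1-form $\omega$ so that its radial component vanishes. If $|d\omega|=O(\varrho^{-2})$, where $\varrho$ is $|x|$ or $r$, then radial integration gives
\begin{equation}\label{eqradial}
|\omega|=O(\varrho^{-1}|\log\varrho|).
\end{equation}
In particular, under (A1) any gauge can be modified so that it tends to zero on the outer end.

\begin{lemma}\label{lempatch}
Assume {\rm(A1)}, and let $\omega$ be a gauge. Suppose that $|\omega+du|\le bw$ almost everywhere, for a locally Lipschitz function $u$ and a continuous function $b<1$. Suppose also that near $r=0$ there is a gauge $\omega'$ with $\sup|\omega'|/w<1$. Then {\rm(A3)} holds.
\end{lemma}

\begin{proof}
The ends are simply connected. So there are a smooth $u'$ and $\delta>0$ with $|\omega+du'|\le(1-\delta)w$ outside a compact set. For small $\varepsilon>0$, the form $\omega+d((1-\varepsilon)u+\varepsilon u')$ has norm at most $(1-\varepsilon\delta)w$, both outside and inside that set. Now mollify the Lipschitz function, using a partition of unity.
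\end{proof}

\begin{lemma}\label{lemadm}
Every ergo-free extremal black hole is admissible.
\end{lemma}

\begin{proof}
On the inner end $w^{-1}=r^2A$ and $\gamma=(dr+r\eta)^2+r^2A\mu$. On a Killing horizon $\Ric(\bg)(\bK,\bK)=0$. By the Einstein equation and positivity of the kinetic terms, the smooth form $dZ=\iota_\bK\mathbb F$ therefore restricts to zero on $\{0\}\times\mathcal S$. Acting by a constant element of $\exp(\g(1)+\g(2))$, we may assume for the proof of (A2) that $Z=0$ at $r=0$.

Up to sign, $w^{-1}\tau$ is the spacetime Hodge dual of $\bK^\flat\wedge d\bK^\flat$. This form is smooth, and it vanishes at $r=0$, where $\bK^\flat=dr$ and $d\bK^\flat=dr\wedge\eta$. So all components of $da$ vanish at $r=0$, and after adding a constant to $a$ the function $a/r^2$ is smooth. The coordinates of $r^{-H}\cdot\phi$ are $(Z/r,\,a/r^2,\,U-\log r,\,S)$, which proves (A2).

By (iii) and \cite{BS} there is a smooth spacelike Cauchy surface. Taking it as $t=0$ gives a gauge with $|\omega|<w$, because $\bg^{-1}(dt,dt)=-w(1-|\omega|^2/w^2)$. Near the horizon, $t'=v+\varepsilon/r$ satisfies
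\[
\bg^{-1}(dt',dt')=r^{-2}\bigl(-2\varepsilon+\varepsilon^2(A+|\eta|_\mu^2)\bigr)\le-\varepsilon r^{-2}
\]
for small $\varepsilon$. So its gauge $\omega'$ has $\sup|\omega'|/w<1$, and Lemma \ref{lempatch} gives (A3).
\end{proof}

\begin{lemma}\label{lemthroat}
For an admissible solution one can take $n=\exp(Z_0+a_0E)$ with $Z_0\in\g(1)$, and then $\psi$ has values in $\cU$ up to $r=0$. Put $Y=nF$ and $\fn=n(\g(-1)+\g(-2))$. Then $B(Y,E)=1$ and $Q\in\fn$. In particular $Q$ is nilpotent, $B(Q,Q)=0$ and $[Q,Y]=0$. For $X\in\g$ we have, as $r\to0$,
\begin{equation}\label{eqthroat}
\begin{aligned}
q_\phi(X)&=B(X,Y)^2w^2+O(|X|^2r^{-3}),\\
B(\cJ,X)&=B(X,Y)\,B(\cJ,E)+O(|X|r^{-2}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For any $n$ as in (A2),
\[
q_\phi(X)=q_\psi(r^{-H}n^{-1}X)=r^{-4}\bigl(B(X,nF)^2q_\psi(E)+O(|X|^2r)\bigr).
\]
So $w\asymp r^{-2}$ forces $B(E,nF)\ne0$. By the Bruhat decomposition, $n=\exp(Z_0+a_0E)\,n'$, where $n'$ stabilises $\R F$ and hence each $\bigoplus_{j\le k}\g(j)$. Then $r^{-H}n'r^H$ is polynomial in $r$, and can be absorbed into $\psi$. Now $q_\psi(E)=r^4w^2$ is bounded below, so $\psi$ has values in $\cU$ by Lemma \ref{lemU}. This also proves the first estimate.

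Next, $\cJ=nr^H\bigl(\cJ_\psi+(H-\psi H)\,dr/2r\bigr)$, where $\cJ_\psi$ is the current of $\psi$. The bracket has norm $O(r^{-1})$. Thus $B(\cJ,nX)=O(r^{-k-1})$ for $X\in\g(k)$, which gives the second estimate. Computing $Q$ on small spheres, which have area $O(r^2)$, we get $B(Q,n\g(k))=0$ for $k\le0$. This says that $Q\in\fn$.
\end{proof}

\section{Moving a black hole along its orbit}\label{secmove}

\subsection{A bound on proper time}\label{secclock}
The next proposition says that no clock can make a round trip and gain on the clocks at infinity.

\begin{proposition}\label{propclock}
For an admissible solution we have $w\geq1$, and for every closed curve in $\Sigma$, with arc length $\ell$,
\begin{equation}\label{eqloop}
\oint\omega\le\oint\sqrt{w^2-w}\;d\ell .
\end{equation}
\end{proposition}

\begin{proof}
Choose a gauge with $|\omega|\le(1-\delta)w$. Future causal curves can be parametrised by $t$, and satisfy $w|\dot x|\le1+\omega(\dot x)\le1/\delta$. The metric $w^2\gamma$ is complete, so the level sets of $t$ are Cauchy surfaces. Proper time grows at a rate at most $w^{-1/2}/\delta$. This is bounded, and tends to $0$ on the inner end. On the outer end we may use a time function whose gauge tends to zero, and with respect to it the rate is at most $1+o(1)$.

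Let $d_T(x,y)$ be the Lorentzian distance from $(0,x)$ to $(T,y)$. The function $T\mapsto d_T(x,x)$ is superadditive, so
\[
c=\lim_{T\to\infty}d_T(x,x)/T=\sup_{T>0}d_T(x,x)/T
\]
exists and is finite. Any two points of a compact subset of $\Sigma$ are joined by a timelike curve of bounded duration. Hence $c$ does not depend on $x$. Moreover, for $c''<c$ and $x,y$ in a given compact set,
\begin{equation}\label{eqlower}
d_T(x,y)\geq c''T-C\qquad(T\geq0).
\end{equation}

We claim that $c\le1$. Otherwise choose $1<c'<c''<c$. By the first paragraph, we can truncate the two ends to get a compact set $\Sigma_0$ with the following property: a causal curve of duration $T$ that runs outside $\Sigma_0$, with endpoints over $\partial\Sigma_0$, has length at most $c'T+C$. If the curve is maximising, then \eqref{eqlower} bounds $T$.

Fix $x_0\in\Sigma_0$. It follows that the maximising geodesics from $(-k,x_0)$ to $(k,x_0)$ stay over a compact set independent of $k$. They are uniformly Lipschitz in $t$, so a subsequence converges to a causal curve defined for all $t$. The distance is continuous and length is upper semicontinuous, so the limit maximises between any two of its points. By \eqref{eqlower} it has infinite length in both directions. It is therefore a complete timelike line.

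Galloway's splitting theorem \cite{Gal} states that a globally hyperbolic spacetime with $\Ric(v,v)\ge0$ for timelike $v$, containing a complete timelike line, is the product of $(\R,-ds^2)$ and a complete Riemannian manifold. Here that manifold has nonnegative Ricci curvature. Being a Cauchy surface, it has two ends. By the Cheeger-Gromoll theorem \cite{CheGro}, the spacetime is the product of $\R^{1,1}$ and a compact surface.

Let $\mathbf X$ be a constant timelike field on $\R^{1,1}$. As $\bK$ is Killing and $\mathbf X$ is parallel, the function $\bg(\bK,\mathbf X)$ has zero Hessian. It never vanishes and all geodesics are complete, so it is constant. Thus $\mathbf X\,\bg(\bK,\bK)=-2\,\bK\,\bg(\bK,\mathbf X)=0$. So $\bg(\bK,\bK)=-1/w$ is a function on the compact surface. This is impossible because $w$ is unbounded, and the claim is proved.

We now have $d_T(x,x)\le T$ for all $x$ and $T>0$. The orbits of $\bK$ give $w\ge1$. Lift a closed curve to a timelike one by requiring $dt+\omega=w\cosh\chi\,d\ell$, where $\tanh\chi=(1-\varepsilon)w^{-1/2}$. The lift has length $\oint\sqrt w\sinh\chi\,d\ell$ and duration $\oint w\cosh\chi\,d\ell-\oint\omega$. Hence
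\[
\oint\omega\le\oint(w\cosh\chi-\sqrt w\sinh\chi)\,d\ell\le\oint\sqrt{w(w-1+\varepsilon)}\,d\ell ,
\]
and we let $\varepsilon\to0$.
\end{proof}

Whenever \eqref{eqloop} holds, define $u(x)$ as the infimum of $\int(\sqrt{w^2-w}\,d\ell-\omega)$ over all paths from a base point to $x$. This function is finite and locally Lipschitz, and
\begin{equation}\label{eqgood}
|\omega+du|\le w\sqrt{1-1/w}\qquad\text{almost everywhere.}
\end{equation}

\subsection{Admissibility is preserved}

\begin{proposition}\label{propmove}
Let $(\gamma,\phi)$ be admissible, with $Q$ and $Y$ as in Lemma \ref{lemthroat}. Let $g_s$ be a continuous path in $G_0$ starting at the identity, such that $B(g_sQ,E)=0$ and $\lambda_s=B(g_sY,E)\ne0$ for all $s$. Then every $(\gamma,g_s\cdot\phi)$ is admissible.
\end{proposition}

\begin{proof}
Let $\omega$ be as in (A3). If $B(X,Q)=B(X,Y)=0$, then $2\,{*B(\cJ,X)}$ is closed with zero flux, hence exact. By \eqref{eqthroat} and \eqref{eqradial} we can choose primitives $\omega_X$, linear in $X$, such that $|\omega_X|/w$ tends to zero on both ends. Put $X_s=g_s^{-1}E$. Then
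\[
\omega_s=\lambda_s\omega+\omega_{X_s-\lambda_sE}
\]
is a gauge for $g_s\cdot\phi$, and $q_{g_s\cdot\phi}(E)=q_\phi(X_s)$. The function $q_\phi(X_s)/w^2$ tends to $1$ on the outer end and to $\lambda_s^2$ on the inner end. Both this function and $\omega_s/w$ are continuous in $s$ for the supremum norm.

Suppose that $q_\phi(X_s)>0$ on $\Sigma$, and denote its square root by $w_s$. Then $w_s\asymp w$, so $g_s\cdot\phi$ satisfies (A1), by Lemma \ref{lemU}, and (A2). Together with the continuity just noted, this shows that the set of admissible $s$ is open.

Let $s$ be a limit of admissible parameters. The conclusions of Proposition \ref{propclock} pass to the limit. So $q_\phi(X_s)\ge1$, and \eqref{eqloop} and \eqref{eqgood} hold for $\omega_s$ and $w_s$. On the inner end, $|\omega_s|/w_s=|\omega|/w+o(1)$. Lemma \ref{lempatch} gives (A3), so the set is also closed.
\end{proof}

\subsection{The mass controls the fields}

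\begin{proposition}\label{propenergy}
For an admissible solution, with $V=1/w$,
\[
\int_\Sigma V^2\bigl(4|dU|^2+|\tau|^2+|\zeta|^2\bigr)\le80\pi M .
\]
In particular $M>0$.
\end{proposition}

\begin{proof}
Replace $\omega$ by the form in \eqref{eqgood}. It is locally bounded and has the same smooth differential, which suffices for Stokes' theorem with cut-off functions. Then
\[
b:=V|\omega|\le\sqrt{1-V}\le1-V/2 .
\]
On the outer end $|\omega|\to0$. By Lemma \ref{lemthroat}, on the inner end $S$ is bounded and
\[
Z-Z_0=O(r),\qquad|dU|,\,|\tau|,\,|\zeta|=O(r^{-1}),\qquad|\omega|=O(r^{-2}).
\]
Write $\Omega(\zeta\wedge\zeta)=\Omega_{ij}\zeta^i\wedge\zeta^j$. This 2-form has norm at most $|\zeta|^2$.

For constant $z\in\g(1)$ we have $-2B(\cJ,z)=e^{-U}\langle\zeta,e^{-S}z\rangle+\Omega(Z,z)\,w\tau$. By \eqref{eqfield} and \eqref{eqU}, the 2-form
\[
\Theta(z)=e^{-U}{*\langle\zeta,e^{-S}z\rangle}-\Omega(dZ,z)\wedge\omega
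\]
is closed. Substitute the function $Z-Z_0$ for $z$. Identifying 3-forms with functions, we get
\[
d\bigl(\Theta(Z-Z_0)\bigr)=|\zeta|^2+V\,\Omega(\zeta\wedge\zeta)\wedge\omega\ \geq\ (1-b)|\zeta|^2\ \geq\ \tfrac12V|\zeta|^2 .
\]
On the inner end $\Theta(Z-Z_0)=O(r^{-1})$, so there is no boundary term. The boundary term at infinity is $-8\pi\langle\Gamma,Z_0\rangle$. Since $Q\in\fn$ is $B$-orthogonal to $nH=H-Z_0-2a_0E$, and $N=0$, we have $\langle\Gamma,Z_0\rangle=-2M$. Therefore $\int V|\zeta|^2\le32\pi M$.

Next, $d(V\tau)=-\frac12V\,\Omega(\zeta\wedge\zeta)$. With \eqref{eqU} this gives
\begin{align*}
d\bigl({*dV}-2V^2\tau\wedge\omega\bigr)
&=V\bigl(4|dU|^2+|\tau|^2+\tfrac12|\zeta|^2\bigr)\\
&\qquad-4V^2dU\wedge\tau\wedge\omega+V^2\,\Omega(\zeta\wedge\zeta)\wedge\omega\\
&\geq V(1-b)\bigl(4|dU|^2+|\tau|^2\bigr)-\tfrac12V|\zeta|^2 .
\end{align*}
The boundary terms are $0$ at $r=0$ and $8\pi M$ at infinity. Hence $\int V^2(4|dU|^2+|\tau|^2)\le48\pi M$. Add the two estimates and use $V\le1$. Finally, $M>0$ because $U$ is not constant.
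\end{proof}

\section{Uniqueness}\label{secuniq}

\noindent Throughout this section $(\gamma,\phi)$ is admissible, and $n$, $Y$, $\fn$ are as in Lemma \ref{lemthroat}.

\subsection{Contracting the solution}
By \eqref{eqQ}, every nonzero nilpotent element of $\g_1$ has $\Gamma\neq0$. So we can define a path in $G_0$, starting at the identity, by
\[
\dot g_s=(\ad\xi_s)\,g_s,\qquad \xi_s=(\Gamma_s-\theta\Gamma_s)/|\Gamma_s|\in\g_0 ,
\]
where $M_s,N_s,D_s,\Gamma_s$ are the components of $Q_s=g_sQ$. The path exists for all $s\geq0$, since $|\xi_s|$ is constant. Put $Y_s=g_sY$, $\lambda_s=B(Y_s,E)$ and $\phi_s=g_s\cdot\phi$.

\begin{lemma}\label{lemflow}
We have $N_s=0$, $\dot M_s=-|\Gamma_s|$ and $\dot\lambda_s=-2M_s\lambda_s/|\Gamma_s|$. Every $\phi_s$ is admissible, and $0<M_s\le Me^{-s}$.
\end{lemma}

\begin{proof}
We drop the index $s$. Invariance of $B$ gives
\begin{align*}
|\Gamma|\dot N&=-B(Q,[E,\theta\Gamma])=-B(\theta\Gamma,[E,\theta\Gamma])=0,\\
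2|\Gamma|\dot M&=B(Q,\Gamma+\theta\Gamma)=-2|\Gamma|^2,\\
|\Gamma|\dot\lambda&=-B(Y,[E,\theta\Gamma]).
\end{align*}
As $N=0$, we have $[Q,E]=2ME-[E,\theta\Gamma]$. This is $B$-orthogonal to $Y$ because $[Q,Y]=0$, so $B(Y,[E,\theta\Gamma])=2M\lambda$. This proves the equations. They show that $\lambda$ stays positive, so Propositions \ref{propmove} and \ref{propenergy} apply. Finally, $|\Gamma|^2=M^2+\frac12|D|^2$ gives $\dot M\le-M$.
\end{proof}

\begin{proposition}\label{propflat}
The base $(\Sigma,\gamma)$ is Euclidean $\R^3\setminus\{0\}$, with $|x|\asymp r$ near $0$. Moreover $\phi_s(x)\to\sigma$ as $s\to\infty$, for every $x$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the finite-dimensional space spanned by the constants and the matrix entries of $\phi$. It contains the entries of all $\phi_s$, and the functions $w_s^2$. Local convergence in measure is a Hausdorff vector space topology on $\mathcal F$, so it is the usual topology. It therefore implies uniform convergence on each set $\Sigma'=\Sigma\setminus\{r<r_1\}$, where the functions in $\mathcal F$ are bounded.

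By Proposition \ref{propenergy} and Lemma \ref{lemflow}, $\int|dV_s|^2\to0$. Each $V_s-1$ is $O(|x|^{-1})$. Hardy's inequality on the outer end and Poincar\'e's inequality on compact sets give $V_s\to1$ in $L^2_{\rm loc}$. Hence $w_s\to1$ uniformly on $\Sigma'$. By Proposition \ref{propenergy} again, $dU_s$, $\tau_s$ and $\zeta_s$ tend to zero in $L^2(\Sigma')$.

Now \eqref{eqRic} gives $\Ric(\gamma)\geq-\frac12|\zeta_s|^2\gamma$. Since $\gamma$ does not depend on $s$, we get $\Ric(\gamma)\geq0$. The ADM mass of $\gamma$ is a constant times the limit of the integrals of $(\Ric-\frac12R\gamma)(x,\nu)$ over large spheres with unit normal $\nu$, see \cite{MT}. It vanishes because $\Ric(\gamma)=O(|x|^{-4})$.

Add a point at $r=0$. By (A2) we obtain a complete asymptotically flat 3-manifold whose metric is uniformly equivalent to a smooth one, and is smooth away from that point. By Li \& Mantoulidis \cite[Theorem 1.9]{LM}, such a manifold is Euclidean space if it has zero mass and nonnegative scalar curvature away from the point. This proves the first assertion.

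With $\gamma$ flat, \eqref{eqRic} gives $|\varpi_s|^2\le\frac12|\zeta_s|^2$. Equip $\cU$ with the Riemannian metric $dU^2+|\varpi|^2+|\zeta|^2+\tau^2$. The function $\mathrm{dist}(\phi_s,\sigma)$ is $O(|x|^{-1})$, and its gradient tends to zero in $L^2(\Sigma')$. As before, $\phi_s\to\sigma$ locally in measure, and hence pointwise.
\end{proof}

\subsection{Solving the equations}
From now on $r=|x|$. The map $r^{-H}n^{-1}\cdot\phi$ is still bounded near $0$.

\begin{proposition}\label{propform}
We have $\sigma Y=\pm Y$, and $\phi$ is given by \eqref{eqsol} for some $\bJ\in\R^3$, with $\bJ=0$ if $\sigma Y=Y$.
\end{proposition}

\begin{proof}
Put $m=\phi\sigma$. Then $g_sm(x)g_s^{-1}\to1$ for every $x$. So the associative algebra without unit generated by the matrices $m(x)-1$ consists of nilpotent matrices. By Engel's theorem it is strictly upper triangular in some basis of $\g$. The equation $d{*\cJ}=0$ reads
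\begin{equation}\label{eqtri}
\Delta m=\textstyle\sum_i(\partial_im)\,m^{-1}(\partial_im).
\end{equation}

Let $\mathcal A$ be the span of the functions $r^{-k}(\log r)^jy(x/r)$, with integers $k\geq1$, $j\geq0$ and spherical harmonics $y$. It is closed under products and derivatives. We claim that the entries of $m-1$ lie in $\mathcal A$, and use induction on the distance from the diagonal. An entry of the right side of \eqref{eqtri} involves only entries nearer to the diagonal. So it lies in $\mathcal A$, and all its terms have $k\geq4$. By separation of variables it is the Laplacian of an element of $\mathcal A$. The corresponding entry of $m-1$ differs from that element by a harmonic function on $\R^3\setminus\{0\}$, which tends to zero at infinity and grows at most polynomially at $0$. Such a function is a finite sum of multipoles. This proves the claim. Note that the only element of $\mathcal A$ that is bounded near $0$ is zero.

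Let $\ff_k=n\bigoplus_{j\le k}\g(j)$. Then $\ff_{-1}=\fn$ and $\ff_{-2}=\R Y$, and the $B$-orthogonal complement of $\ff_k$ is $\ff_{-k-1}$. For $X\in\ff_k$ and $X'\in\ff_l$ we have $B(\phi X,X')=O(r^{-k-l})$ near $0$. If $k+l\le0$, then $B((\phi-\sigma)X,X')$ is a bounded element of $\mathcal A$, so it vanishes. If $k+l<0$, then letting $r\to0$ also gives $B(\sigma X,X')=0$. Thus
\[
\sigma\ff_k=\ff_k,\qquad(m-1)\ff_k\subseteq\ff_{k-1}.
\]
In particular $\sigma Y=\pm Y$. The derivation $\log m$ lowers the filtration, so it equals $2\ad\Phi$ with $\Phi(x)\in\fn$. From $\sigma m\sigma=m^{-1}$ we get $\Phi(x)\in\g_1$, and so $\phi=\exp(\Phi)\cdot\sigma$.

As $[\fn,[\fn,\fn]]=0$, we have $\cJ=d\Phi+[\Phi,d\Phi]$. The component of $d{*\cJ}=0$ in $\g_1$ is $\Delta\Phi=0$. Since $\sigma$ preserves the filtration, $r^{-H}n^{-1}\cdot\sigma$ is bounded near $0$. Hence so are $\exp(2r^{-H}n^{-1}\Phi)$ and its logarithm. This means that $\Phi=O(r^{-2})$, and that $\Phi=O(r^{-1})$ modulo $\R Y$. So $\Phi$ is the sum of a monopole term and a dipole term with values in $\R Y\cap\g_1$. By the definition of $Q$, the monopole term is $-Q/r$.
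\end{proof}

\subsection{The metric}\label{secmetric}
We compute the metric of \eqref{eqsol}. The computation uses only that $\R Y=n\R F$ and $Q\in n(\g(-1)+\g(-2))\cap\g_1$ for some $n\in G$, that $N=0$ and $B(Y,E)=1$, and that $\bJ=0$ unless $\sigma Y=-Y$. Use polar coordinates with axis $\bJ$, and put $J=|\bJ|$. As $[Q,Y]=0$ we have $\cJ=d\Phi$, and \eqref{eqfield} is solved by
\begin{equation}\label{eqomega}
\omega=2Jr^{-1}\sin^2\vartheta\,d\varphi .
\end{equation}
This identifies $\bJ$ as the angular momentum.

The identity $(\ad Y)^2=-2B(\cdot,Y)Y$ holds on the cone over $GF$. Differentiating it in the direction $Q\in[\g,Y]$ gives
\[
\ad Y\ad Q=-B(\cdot,Q)Y-B(\cdot,Y)Q .
\]
It follows that $\ad Y(\ad Q)^2=(\ad Y)^2\ad Q=0$. Also $B(E,\ad Y\ad Q\,F)=0$, because $B(Q,E)=B(Q,F)=0$. Expanding $w^2=B(E,\exp(2\Phi)F)$, we find that $W=r^2w$ satisfies
\begin{equation}\label{eqW}
W^2=p(r)+2B(Y,H)\,Jr^2\cos\vartheta-4J^2\cos^2\vartheta .
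\end{equation}
Here $p(r)=r^4B(E,\exp(-2Q/r)F)$ is a monic quartic polynomial with $p(0)=I(Q)$.

For an admissible solution, (A2) on the equator gives $I(Q)>0$. Integrating the inequality in (A3) over small equatorial circles gives $4J^2<I(Q)$. The map $(\ad Q)^4$ lowers the filtration by four steps, so it is a multiple of $B(\cdot,Y)Y$. The multiple is nonzero, since $I(Q)\ne0$. As $B(gY,F)=\mp B(gY,E)$, we obtain
\begin{equation}\label{eqI}
I(gQ)=B(gY,E)^2\,I(Q)\qquad(g\in G_0).
\end{equation}

\subsection{The orbit}

\begin{proposition}\label{proporbit}
The charge $Q$ lies in a Reissner-Nordstr\"om orbit.
\end{proposition}

\begin{proof}
We have $|Q_s|=2|\Gamma_s|$ and $|\dot Q_s|\le C|Q_s|$. So $M_s=\int_s^\infty|\Gamma_t|\,dt\geq|\Gamma_s|/C$. By \eqref{eqI}, $\lambda_s^2I(Q)=I(Q_s)\le C'M_s^4$, so that $\lambda_s/M_s^2$ is bounded above. On the other hand, Lemma \ref{lemflow} gives
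\[
\frac d{ds}\log\frac{\lambda_s}{M_s^2}=\frac{|D_s|^2}{M_s|\Gamma_s|}\geq\frac{|D_s|^2}{|\Gamma_s|^2}.
\]
Hence $D_s/|\Gamma_s|$ is square integrable. The element $Q_s/|\Gamma_s|$ follows a smooth vector field on a compact set, so its derivatives of all orders are bounded. Therefore $D_s/|\Gamma_s|$ and its derivative tend to zero.

Let $e$ be a limit point of $Q_s/|\Gamma_s|$. Then $e=H+z+\theta z$ for a unit vector $z\in\g(1)$, and the component in $\fs$ of
\[
[z-\theta z,e]=-(z+\theta z)-2[\theta z,z]
\]
vanishes. Since $[\theta z,z]\in\R H\oplus\fs$ and $B([\theta z,z],H)=1$, this means that $[\theta z,z]=H/2$. Put $f=-\theta e=H-z-\theta z$ and $h=[e,f]=-2(z-\theta z)$. The last display gives $[h,e]=2e$, and applying $\theta$ gives $[h,f]=-2f$. So $(h,e,f)$ is a real Cayley triple with $e+f=2H$.

By the graded Jacobson-Morozov theorem, nilpotent $G_0$-orbits are stable under positive scalars. So $e$ lies in the closure of $G_0Q$. As $h$ is conjugate to $2H$, we have $\dim[\g,e]=\dim\g-\dim\g(0)=2\dim\fn$. As $[\ff_0,Q]\subseteq\fn$ and $\ff_0$ has codimension $\dim\fn$, we have $\dim[\g,Q]\le2\dim\fn$. For $X\in\g_1$ one has $\dim[\g_0,X]=\frac12\dim[\g,X]$, see \cite{KR}. Thus $\dim G_0e\geq\dim G_0Q$. The boundary of the semialgebraic set $G_0Q$ has smaller dimension than $G_0Q$, so $e\in G_0Q$.
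\end{proof}

Lemma \ref{lemadm}, Proposition \ref{propenergy} and the results of this section prove the first half of Theorem \ref{main}.

\section{Black holes from nilpotent orbits}\label{secexist}

\noindent We now prove the converse. Let $(h,e,f)$ be a real Cayley triple with $e+f=2H$. Choose $n\in G$ with $nH=-h/2$, so that $e\in n\g(-1)$. As a module for the triple, $\g$ has exactly one 5-dimensional irreducible summand. It contains $E$, $F$ and the image $n\R F$ of $(\ad e)^4$.

\subsection{The seed solutions}
Identify that summand with the fourth symmetric power of $\R^2$. Then $F$ is a multiple of $v_-^4$, where $v_\pm=(1,\pm1)$ are the eigenvectors of $e+f$. The coefficient of $v_-$ in $\exp(-2e/r)v_-$ is $1+1/r$. So for $Q=e$ we get $p(r)=(1+r)^4$ and $I(e)=1$. In particular $n\R F$ contains a vector $Y_e$ with $B(Y_e,E)=1$. It satisfies $B(Y_e,H)=0$, because $Y_e$ has $h$-weight $4$ and $H=(e+f)/2$.

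Take $Q=e$ and $Y=Y_e$ in \eqref{eqsol}, with $\bJ$ as in (c), so that $2J<1$. The form $\cJ=d\Phi$ is coclosed and has values in a $B$-isotropic subspace, so \eqref{eqfield} holds with $\gamma$ flat. By \eqref{eqomega} and \eqref{eqW},
\[
W^2=(1+r)^4-4J^2\cos^2\vartheta,\qquad \frac{|\omega|}{w}=\frac{2J\sin\vartheta}{W}\le2J .
\]
Moreover $\phi(x)=nr^Hn^{-1}\cdot\phi(x/r)$. With Lemma \ref{lemU}, this shows that the solution is admissible. For $J=0$ its metric is the extremal Reissner-Nordstr\"om metric.

\subsection{The rest of the orbit}

\begin{lemma}\label{lemproj}
For $g\in G_0$, the mass and the NUT charge of $ge$ are not both zero. If the NUT charge is zero, then $B(gY_e,E)\ne0$.
\end{lemma}

\begin{proof}
Write $G_0=K_0\exp(\mathfrak a)K_0$, where $\mathfrak a$ is maximal abelian in $\g_0\cap\mathfrak p$. The group $K_0$ is compact and connected, with Lie algebra $\R(E-F)\oplus(\g(0)\cap\mathfrak k)$. It normalises $\fe$, so it fixes $\epsilon=H\wedge E\wedge F\in\bigwedge^3\g$. Let $\epsilon=\sum\epsilon_\nu$ be the orthogonal decomposition into nonzero $\mathfrak a$-weight vectors, and let $c=\min|\epsilon_\nu|$. For $g\in K_0\exp(X)K_0$ with $X\in\mathfrak a$, we have
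\begin{equation}\label{eqeps}
\langle g\epsilon,\epsilon\rangle=\sum e^{\nu(X)}|\epsilon_\nu|^2\geq c\,|g\epsilon| .
\end{equation}

As $t\to\infty$, the subspace $\exp(th)\fe$ converges to a 3-dimensional subspace $\mathfrak l$. It contains the components of highest $h$-weight of $H$ and of $F$, which are nonzero multiples of $e$ and $Y_e$. Apply \eqref{eqeps} to $g\exp(th)$ and let $t\to\infty$. This shows that the orthogonal projection $g\mathfrak l\to\fe$ is bijective. So $ge$ and $gY_e$ have linearly independent projections.

The first projection is $MH+N(E+F)$, which is therefore nonzero. The second is a $\sigma$-eigenvector in $\fe$. If $N=0$ it is not a multiple of $H$, so its component along $F$ is nonzero.
\end{proof}

Let $Q=ge$ have $N=0$ and $M>0$, and join the identity to $g$ by a path $g_s$ in $G_0$. The element $\exp(\alpha(E-F))$ rotates the pair $(M,N)$ through the angle $2\alpha$. By Lemma \ref{lemproj} there is a continuous function $\alpha_s$, starting at $0$, such that $\exp(\alpha_s(E-F))g_se$ always has $N=0$ and $M>0$. By the same lemma, Proposition \ref{propmove} applies to this new path and any seed solution.

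At the end of the path $\alpha_s\in\pi\mathbb Z$. The element $\exp(\pi(E-F))=(-1)^{\ad H}$ fixes $E$, so it preserves admissibility. Hence $g$ maps every seed solution to an admissible one. We have $gY_e=\lambda Y$ with $Y$ as in (b) and $\lambda\ne0$, and $I(Q)=\lambda^2$ by \eqref{eqI}. The seed with angular momentum $\bJ/\lambda$ is mapped to \eqref{eqsol}. Thus \eqref{eqsol} is admissible for all data satisfying (a)--(c). It satisfies (i), and it satisfies (iii) by the first paragraph of the proof of Proposition \ref{propclock}.

\subsection{The horizon}
It remains to verify (ii). Near $r=0$ put
\[
j=2J,\qquad\rho(r)=\sqrt{p(r)-j^2},\qquad W_0^2=\rho^2+j^2\sin^2\vartheta .
\]
Introduce $v$ and $\hat\varphi$ by $dt=dv-\rho\,dr/r^2$ and $d\varphi=d\hat\varphi-j\,dr/(\rho r)$. Then \eqref{eqmetric} becomes
\begin{align*}
\bg={}&-\frac{(r\,dv+j\sin^2\vartheta\,d\hat\varphi)^2}{W}+\frac{2W_0^2}{\rho W}\,dv\,dr+W(d\vartheta^2+\sin^2\vartheta\,d\hat\varphi^2)\\
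&+\frac{W^2-W_0^2}{r^2\rho^2W}\bigl(W_0^2\,dr^2-2j\rho r\sin^2\vartheta\,d\hat\varphi\,dr\bigr).
\end{align*}
By \eqref{eqW}, $W^2-W_0^2$ is a constant times $r^2\cos\vartheta$. So $\bg$ is analytic and Lorentzian across $r=0$. That hypersurface is a Killing horizon of $\bK$, and $\bg(\bK,\bK)=-r^2/W$ vanishes there to order exactly two. Its area form is $\rho(0)\sin\vartheta\,d\vartheta\wedge d\hat\varphi$, which gives the stated area.

The map $\psi$ of Lemma \ref{lemthroat} is polynomial in $r$ and $\cos\vartheta$. So the scalars extend analytically. The field strengths are built from $dZ\wedge(dt+\omega)$, its Hodge dual and the scalars, so they are analytic up to a pole in $r$. The Einstein tensor is bounded. Hence so is the electromagnetic energy density measured by a smooth timelike field, and this density is a positive definite form in the field strengths. So there is no pole. This completes the proof of Theorem \ref{main}.

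\section{Classification results}\label{secres}

\noindent For a real Cayley triple $(h,e,f)$, the $\gamma$-label of \cite{DGRT} records the conjugacy class of $h$ in the complexification $\g_0^c$. The $\beta$-label records that of $\imath(e-f)$ in $\mathfrak k^c$. The automorphism $\kappa=\exp(-\imath\pi H/2)$ satisfies $\kappa\sigma\kappa^{-1}=\kappa^2\sigma=\theta$. We use it to identify $\g_0^c$ with $\mathfrak k^c$.

\begin{corollary}
An ergo-free extremal black hole is axisymmetric, and is determined by its Noether charge and angular momentum. If the latter vanishes, then the black hole is static and spherically symmetric. The Noether charge has equal $\beta$- and $\gamma$-labels, and it is a limit of $G_0$-conjugates of Schwarzschild charges.
\end{corollary}

\begin{proof}
The first two statements are read off from \eqref{eqsol}. If $e+f=2H$, then
\[
\exp(2tH)h=\cosh(2t)\,h-\sinh(2t)\,(e-f),
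\]
so $\kappa h=\imath(e-f)$. The Schwarzschild charges are the positive multiples of $H$, and $2e^{-2t}\exp(th)H$ tends to the nilpotent element $e$ as $t\to\infty$.
\end{proof}

To list the Reissner-Nordstr\"om orbits of a given model, note that $e-\theta e=2H$ forces $e=H+z+\theta z$ with $z\in\g(1)$. As in the proof of Proposition \ref{proporbit}, the triple relations reduce to $[\theta z,z]=H/2$. This says that $|z|=1$ and that $S=0$ is a critical point of $S\mapsto|e^Sz|^2$. It is the attractor equation, whose solutions are described in \cite{BFGM} for the symmetric $\mathcal N=2$ models.

\begin{example}
In the STU model, $\g=\mathfrak{so}(4,4)$, $\g_0=\mathfrak{sl}_2(\R)^4$ and $\g(1)=(\R^2)^{\otimes3}$. The map $z\mapsto z-\theta z$ identifies $\g(1)$ with $\g_0\cap\mathfrak p$. This is a sum of four planes, one in each factor of $\g_0$. In suitable complex coordinates $z_0,\dots,z_3$ on these planes, the attractor equation is
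\[
z_0z_i+\bar z_j\bar z_k=0,\qquad\{i,j,k\}=\{1,2,3\}.
\]
If one coordinate vanishes, then only one is nonzero. Otherwise all four have the same modulus and their product is negative. So the unit solutions form four circles and a 3-torus. The torus with Lie algebra $\g(0)\cap\mathfrak k$ acts by all phase rotations that preserve $z_0z_1z_2z_3$, and is transitive on each of these five sets.

Since $h=-2(z-\theta z)$ and $B(h,h)=8$, the $\gamma$-labels are the four permutations of $(4,0,0,0)$, and $(2,2,2,2)$. So there are exactly five Reissner-Nordstr\"om orbits. The eigenvalue $4$ of $\ad h$ occurs in $\g_0$ in the first four cases, and in $\g_1$ in the last. Table \ref{tab} lists the orbits, with the names given in \cite[Section 2.2]{DGRT} to those of the regular static solutions. None of the other 140 nonzero nilpotent orbits contains the charge of an ergo-free extremal black hole.\hfill$\bullet$
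\end{example}

\begin{table}[ht]
\caption{The ergo-free extremal black holes of the STU model}\label{tab}
\begin{tabular}{c|c|c|c}
$\gamma$-label & orbit & type & angular momentum\\\hline
$(4,0,0,0)$ & $\alpha^{(6)}\gamma^{(6;1)}\beta^{(6;1)}$ & 0 & $\bJ=0$\\
$(0,4,0,0)$ & $\alpha^{(6)}\gamma^{(6;2)}\beta^{(6;2)}$ & 0 & $\bJ=0$\\
$(0,0,0,4)$ & $\alpha^{(6)}\gamma^{(6;3)}\beta^{(6;3)}$ & 0 & $\bJ=0$\\
$(0,0,4,0)$ & $\alpha^{(6)}\gamma^{(6;4)}\beta^{(6;4)}$ & 0 & $\bJ=0$\\
$(2,2,2,2)$ & $\alpha^{(6)}\gamma^{(6;5)}\beta^{(6;5)}\delta^{(1)}$ & 1 & $4|\bJ|^2<I(Q)$
\end{tabular}
\end{table}

Theorem \ref{main} does not cover black holes with an ergoregion, small black holes with singular horizons, or multi-center solutions. For several centers, the path of Lemma \ref{lemflow} keeps the total NUT charge zero but in general not that of each center, and then the gauges $\omega_s$ in Proposition \ref{propmove} do not exist.

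\end{document}
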